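\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Rque}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Exam}{Example}

\def\ait{{\mathbb A}}
\def\cit{{\mathbb C}}
\def\pit{{\mathbb P}}
\def\0{{\mathcal O}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\At}{At}

\title{Minimal rational curves on complete manifolds\\ with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth complete complex variety of dimension $n$. Let $\K$ be an irreducible component of the normalized space of rational curves $\RatCurves^n(X)$, with universal family $\U\to\K$ and evaluation map $\mu:\U\to X$. As in \cite{FH}, we call $\K$ a {\em minimal component} if $\mu$ is dominant and its general fiber is complete. We write $p+2$ for its {\em degree}, that is, the anticanonical degree of its members. The members through a general point $x$ sweep out a subvariety $\locus(\K_x)$ of dimension $p+1$. The closure of the set of their tangent directions at $x$ is the {\em variety of minimal rational tangents} (VMRT) $\C_x\subset\pit(T_xX)$, which has dimension $p$.

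Fu and Hwang proved that if $X$ is toric, then $\C_x$ is a linear subspace and $\locus(\K_x)$ is a projective space with trivial normal bundle (Corollary 5 in \cite{FH}; see also \cite{CFH}). VMRTs have since been described for other varieties with a dense orbit, such as wonderful group compactifications \cite{BF} and complete symmetric varieties \cite{BKP}. Here we keep the torus and drop the dense orbit. Suppose that a torus acts on $X$ with {\em complexity} $c$, meaning that its general orbits have codimension $c$. Our main result, Theorem \ref{main}, is the following.
\begin{quote}
{\em If $p>2c$, then $\C_x$ is an irreducible linear subspace, and $\locus(\K_x)$ is isomorphic to $\pit^{p+1}$ with trivial normal bundle.}
\end{quote}
We do not assume that $X$ is projective, and its Picard number is arbitrary. The bound is optimal for every $c$: a nonlinear VMRT of dimension $p$ occurs in complexity $c$ exactly when $1\le p\le 2c$ (Corollary \ref{range}). For $c=1$ we also describe the nonlinear VMRTs. They are linear projections of explicit complete intersections of diagonal quadrics (Theorem \ref{one}).

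The closest earlier result in positive complexity is due to Ghirlanda and Hausen \cite{GH}. They show that $n\le 2c+2$ if $X$ has Picard number one and is not a projective space, which implies Theorem \ref{main} for Picard number one. In general $c$ does not bound $n$. In Section 4 we adapt their method (induction on facets, combined with the splitting theorems of Kaneyama and Horrocks) to a neighborhood of a suitable subvariety of $X$. This method does not cover all the facets that we need. The others are treated in Section 5, by constructing two transversal projective spaces in the space of minimal rational curves through $x$.

\section{Some general results}

We use the following three theorems. In the first two, $L$ is an ample line bundle on a projective manifold $M$ of dimension $p\ge1$.
\begin{itemize}
\item (Wahl \cite{Wa}) If $H^0(M,T_M\otimes L^{-1})\ne0$, then $(M,L)$ is $(\pit^p,\0(1))$ or $(\pit^1,\0(2))$.
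\item (Fujita \cite{Fu}) $K_M+pL$ is nef unless $(M,L)\simeq(\pit^p,\0(1))$.
\item (Kaneyama \cite{Ka}, Cor.~3.5) A vector bundle of rank $<j$ on $\pit^j$ which is equivariant for the diagonal torus is a sum of line bundles.
\end{itemize}
We write $0\to\0\to\At(L)\to T_M\to0$ for the Atiyah extension of $L$. It is functorial in the pair $(M,L)$. On $\pit^j$ we have $\At(\0(a))\simeq\0(1)^{j+1}$ for $a\neq0$.

Fix a countable algebraically closed field $k\subset\cit$ over which $X$, the torus action and $\K$ are defined. A point $x\in X$ is {\em generic} if it lies on no proper closed $k$-subset. Our assertions about general points are constructible conditions defined over $k$, so it suffices to prove them at a generic point $x$.

All members of $\K$ through $x$ are free, and $\mu^{-1}(x)$ is smooth and complete of pure dimension $p$. Let $M$ be one of its components. Let $q:P\to M$ be the pull-back of the universal family, with fibers $P_m\simeq\pit^1$, and let $f:P\to X$ be the evaluation map. The tautological section $\Sigma\simeq M$ is contracted by $f$ to $x$. Put
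$$L=\0(-\Sigma)|_\Sigma,\qquad H=\0(\Sigma)\otimes q^*L.$$
For a line bundle $A$ on $X$, let $\deg A$ be its degree on the members of $\K$. Comparing restrictions to $\Sigma$ and to the fibers of $q$, we get
\begin{equation}\label{pull}
f^*A\simeq H^{\deg A},\qquad T_{P/M}\simeq H\otimes\0(\Sigma).
\end{equation}
By the deformation theory of pointed free curves, $T_mM$ is the quotient of $H^0(P_m,f^*T_X(-\Sigma))$ by $H^0(P_m,T_{P/M}(-\Sigma))$. Equivalently, $df$ induces an isomorphism
\begin{equation}\label{KS}
H^0\big(P_m,T_P(-\log\Sigma)|_{P_m}\big)\simeq H^0\big(P_m,f^*T_X(-\Sigma)|_{P_m}\big).
\end{equation}
We say that $M$ is {\em linear} if $(M,L)\simeq(\pit^p,\0(1))$.

\begin{Lem}\label{basic}
i) $L$ is ample, and every curve contracted by $f$ lies in $\Sigma$.

ii) $f$ is transversal to every smooth locally closed $k$-subvariety of $X$.

iii) If $p\ge1$ and there is a nonzero homomorphism $A\to T_X$ over $k$, where $A$ is a line bundle with $\deg A>0$, then $M$ is linear.
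\end{Lem}
\begin{proof}
i) On the ruled surface over a complete curve in $M$, the map $f$ is generically finite and contracts the section. So $L$ has positive degree on every curve in $M$, and $H$ has positive degree on every curve not contained in $\Sigma$. The complement $E$ of an affine open subset of $X$ is a divisor of positive degree. Applying (\ref{pull}) to $\0(E)$ gives the second assertion.

Choose such an $E$ with $x\notin E$. Then $f^{-1}(E)$ is disjoint from $\Sigma$, finite over $X$, and finite and surjective over $M$. It is covered by the preimages of affine open subsets of $X$. These are affine, and each is the non-vanishing locus of a section of a positive power of $H$. Hence $H\simeq q^*L$ is ample on $f^{-1}(E)$, and $L$ is ample.

ii) Over the locus of free curves in $\K$, the two evaluation maps $e_1,e_2:\U\times_\K\U\to X$ are smooth. Here $P$ is a component of $e_1^{-1}(x)$ and $f=e_2|_P$. If $W$ is a smooth $k$-subvariety, then $e_2^{-1}(W)$ is smooth, and $e_1$ restricted to it is submersive over $x$ by generic smoothness. This is the required transversality.

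iii) Put $a=\deg A$. By (\ref{KS}), the composition $q^*L^a\to H^a(-\Sigma)\to f^*T_X(-\Sigma)$ lifts to $T_P(-\log\Sigma)$, so it induces a map $\theta:L^a\to T_M$. If $\theta=0$, all the curves $f(P_m)$ are tangent to the rank one foliation defined by $A$. This foliation is regular at $x$, which contradicts $p\geq 1$. So $\theta\ne0$, and by Wahl's theorem it remains to exclude $(M,L)\simeq(\pit^1,\0(2))$ with $a=1$. In that case $\theta$ would lift to a nonzero map from $\0(2)$ to $T_P(-\log\Sigma)|_\Sigma\simeq\At(L)\simeq\0(1)^2$, which is impossible.
\end{proof}

\section{Extremal fixed components}

Let a torus $T$ act on the smooth complete variety $X$ with complexity $c=c(X)$. In this section we replace $T$ by a quotient, so that it acts faithfully.

We recall the theorem of Bia{\l}ynicki-Birula \cite{BB}. For a nontrivial one-parameter subgroup $\lambda$ of $T$, there is a unique component $F=F(\lambda)$ of the fixed locus of $\lambda$ whose normal bundle $N=\bigoplus_{i>0}N_i$ has only positive weights. The set $X^+$ of points $z$ with $\pi(z):=\lim_{s\to0}\lambda(s)z\in F$ is open. The morphism $\pi:X^+\to F$ is affine and $T$-equivariant. Locally on $F$, the sheaf $\pi_*\0_{X^+}$ is a graded polynomial algebra with $\rk N_i$ variables of weight $i$. All of this is defined over $k$.

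Let $T_F$ be the identity component of the subgroup fixing $F$ pointwise. We call $F$ a {\em facet} if $\dim T_F=1$. For a facet we put
\begin{equation}\label{delta}
\delta(F):=\codim F-1=c(X)-c(F),\qquad\text{so that } 0\le\delta(F)\le c.
\end{equation}

\begin{Lem}\label{facet}
Every $F=F(\lambda)$ is contained in a facet. If all facets containing $F$ are divisors, then every invariant prime divisor containing $F$ is a facet.
\end{Lem}
\begin{proof}
The weights of $T_F$ on $N$ span its rational character space and are positive on $\lambda$. So they generate a strictly convex cone of dimension $j=\dim T_F$. Let $\lambda'$ generate an extremal ray of the dual cone. Its weights on $N$ are nonnegative, so $F\subset F(\lambda')$. The weights vanishing on $\lambda'$ span a hyperplane, so $F(\lambda')$ is a facet. Its codimension is the number of weights, counted with multiplicity, that do not vanish on $\lambda'$.

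Suppose that all these facets are divisors, and choose linearly independent extremal rays $\lambda_1,\dots,\lambda_j$. Each weight is nonzero on some $\lambda_i$, and each $\lambda_i$ is nonzero on exactly one weight. So there are exactly $j$ weights, and they are independent. The fibers of $\pi$ are linear representations of $T_F$ with these weights. An invariant prime divisor $D\supset F$ therefore cuts a general fiber in a union of coordinate hyperplanes. Thus $D$ is fixed pointwise by some $\lambda_i$, and $D=F(\lambda_i)$.
\end{proof}

\begin{Lem}\label{meet}
Let $Z\subset X$ be an irreducible closed subvariety of dimension $>c$ containing a generic point $x$. Then $Z$ contains a complete irreducible curve $\Gamma\subset\overline{Tx}$ through $x$. The set $\Gamma\setminus Tx$ is nonempty. Each of its points lies on some $F(\lambda)$, and on no proper invariant closed $k$-subset of that $F(\lambda)$. In particular, $Z$ meets a facet.
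\end{Lem}
\begin{proof}
The curve exists because $\dim_x(Z\cap Tx)\ge\dim Z-c>0$. It is not contained in $Tx$, which is affine. By toric geometry, every point of $\overline{Tx}\setminus Tx$ has the form $\lim_{s\to0}\lambda(s)tx$ with $t\in T$. The point $tx$ lies on no proper invariant closed $k$-subset of $X$. So it lies in $X^+$, and not in $\pi^{-1}(W)$ for any proper invariant closed $k$-subset $W\subset F(\lambda)$. The last assertion follows from Lemma \ref{facet}.
\end{proof}

\begin{Def}
A {\em test map} is a finite morphism $g:Y\to X$ over $\cit$, where $Y$ is a connected projective manifold of positive dimension with an ample line bundle $H$, such that

i) $g$ is transversal to every smooth locally closed $k$-subvariety of $X$;

ii) for every line bundle $A$ on $X$ defined over $k$, there is an integer $\deg A$ with $g^*A\simeq H^{\deg A}$.
\end{Def}

The image of a test map contains a generic point. An effective $k$-divisor either has degree zero and misses $g(Y)$, or has positive degree and meets every complete curve in $g(Y)$. Line bundles extend from open subsets of $X$, so the degree is also defined for line bundles on any $k$-open neighborhood of $g(Y)$.

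\begin{Lem}\label{restrict}
Let $g$ be a test map or the map $f:P\to X$, and let $F=F(\lambda)$. Every component $Y'$ of $g^{-1}(F)$ is smooth, and its codimension equals $\codim F$. If $\dim Y'>0$, then $Y'\to F$ is a test map for $H|_{Y'}$.
\end{Lem}
\begin{proof}
Smoothness, the codimension and condition i) follow from transversality. Condition ii) holds because a line bundle on $F$ pulls back to $X^+$ and then extends to $X$. If $g=f$, then $Y'$ is disjoint from $\Sigma$. Hence it is finite over $M$ and over $X$, and $H|_{Y'}\simeq q^*L|_{Y'}$ is ample, by Lemma \ref{basic}.
\end{proof}

\section{Toric charts along a test map}

The results of this section are modeled on Proposition 3.1 and Theorem 3.2 of \cite{GH}, which concern cones that are smooth outside the vertex. Here $T$ need not act faithfully.

\begin{Def}
A {\em toric chart} along a test map $g:Y\to X$ consists of the following data, defined over $k$:
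\begin{itemize}
\item an invariant open subset $X_0\supset g(Y)$;
\item a $T$-equivariant principal bundle $V\to X_0$ under a torus $S$;
\item an open embedding $V\subset B\times\ait^\nu$, equivariant for $G=T\times S$, where $B$ is a smooth affine $G$-variety and $G$ acts diagonally on $\ait^\nu$.
\end{itemize}
An $S$-semi-invariant function on $V$ is a section of a line bundle on $X_0$, so it has a degree. We require that the semi-invariant functions on $B$ have degree zero and that the coordinates of $\ait^\nu$ have positive degree.
\end{Def}

\begin{Lem}\label{split}
Suppose that there is a toric chart along $g:Y\to X$. Let $E$ be a $T$-equivariant vector bundle on $X$, defined over $k$, of rank $r$ with $1\le r\le\dim Y-c-1$. After shrinking $B$, we have $H^1(V,\0_V)=0$, and the pull-back of $E$ to $V$ has a basis of $G$-semi-invariant sections.
\end{Lem}
\begin{proof}
Put $d=\dim Y$ and $Z=(B\times\ait^\nu)\setminus V$. The degree defines a one-parameter subgroup $\gamma$ of $S$, which acts trivially on $B$ and contracts $\ait^\nu$ to $0$. The map $g$ lifts to a $\gamma$-equivariant map from the $\cit^*$-bundle of $H$ to $V$. Its image lies in a fiber $\{b\}\times\ait^\nu$ and avoids the $\gamma$-fixed point $o=(b,0)$. As $H$ is ample, the union of this image and $o$ is a closed weighted cone of dimension $d+1$. It meets the cone $Z_b$ only at $o$. Hence $Z_b$ has codimension at least $d+1$ in $\ait^\nu$.

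Because of the action of $\gamma$, a $G$-invariant closed $k$-subset of $B\times\ait^\nu$ not containing $o$ can be removed by replacing $B$ with an invariant affine $k$-open neighborhood of $b$. So we may assume that every component of $Z$ contains $o$. Then $\codim Z\ge d+1\ge3$. This gives $H^1(V,\0_V)=0$, also after further shrinking.

The fiber $V_b$ contains a point over a generic point of $X$, and the $G$-orbit of this point has codimension $c$ in $V$. So the identity component $G'$ of the stabilizer of $b$ has complexity at most $c$ on $\{b\}\times\ait^\nu$. Choosing a maximal set of coordinates with independent weights, we obtain a coordinate subspace $A'\subset\{b\}\times\ait^\nu$ of codimension at most $c$, on which $G'$ acts through the whole diagonal torus. The codimension of $Z\cap A'$ in $A'$ is at least $d+1-c\ge r+2$.

We claim that the reflexive extension $E'$ of $E|_{V\cap A'}$ to $A'$ is locally free. If not, take an orbit of maximal dimension in its non-free locus. This orbit has codimension $j\ge r+2$. It has a neighborhood $G'\times^{G''}\ait^j$, where $\ait^j$ is a transversal coordinate slice and $G''$ acts on it through the whole diagonal torus. The restriction of $E'$ to the slice is reflexive, and it is locally free exactly outside the origin. Decompose it under the kernel of the action of $G''$ on $\ait^j$, and twist each summand by a character so that this kernel acts trivially. The summands then descend to equivariant bundles on $\pit^{j-1}$ of rank at most $r<j-1$. These split by Kaneyama's theorem. So $E'$ is free on the slice, a contradiction.

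Thus $E$ is trivial on $V\cap A'$ near $o$. We lift this trivialization by Horrocks' argument. Let $R$ be a regular local ring and $z$ a member of a regular system of parameters. Let $W\subset{\rm Spec}\,R$ be open, and assume that $W'=W\cap\{z=0\}$ has complement of codimension at least $3$ in ${\rm Spec}\,R/z$. Let $E$ be a vector bundle on $W$ that is trivial on $W'$. Since $H^1(W',E)=0$, multiplication by $z$ is surjective on $H^1(W,E)$. This $R$-module is finitely generated by Grothendieck's finiteness theorem (\cite{SGA}, VIII.2.3), as the complement of $W$ has codimension at least $3$. So it vanishes, and a basis of $E|_{W'}$ lifts to $W$. Since $\det E$ is trivial, the determinant of the lifted sections is an element of $R$. It is a unit modulo $z$, so $E$ is trivial.

Apply this successively to a system of local equations of $A'$ in $B\times\ait^\nu$. We find that the reflexive module $H^0(V,E)$ is free at $o$. It is generated by semi-invariant elements defined over $k$, and some $r$ of them form a basis at $o$. The locus where they fail to be a basis is invariant and closed, and we remove it by shrinking $B$.
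\end{proof}

\begin{Lem}\label{linearize}
Let $F\subset X$ be a facet and put $\delta=\delta(F)$. Let $Y'\to F$ be a test map with a toric chart $V\to F_0$. Assume that $\rk N_i\le\dim Y'-c(F)-1$ for all $i$. After shrinking the chart, there is a $G$-equivariant isomorphism
$$V\times_FX^+\simeq V\times\ait^{\delta+1}$$
over $V$, where $G$ acts diagonally on $\ait^{\delta+1}$ and $F$ corresponds to the zero section.
\end{Lem}
\begin{proof}
Let $\mathcal R_i$ be the part of weight $i$ of $\pi_*\0_{X^+}$, and let $\mathcal D_i\subset\mathcal R_i$ be spanned by products of elements of smaller weights. Pull back the exact sequence $0\to\mathcal D_i\to\mathcal R_i\to N_i^*\to0$ to $V$. By Lemma \ref{split}, each $N_i^*$ has a semi-invariant basis there. We lift these bases to semi-invariant sections of $\mathcal R_i$ by induction on $i$. This is possible because $\mathcal D_i$ is free on the monomials in the earlier lifts, so that $H^1(V,\mathcal D_i)=0$. The lifts are the required coordinates.
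\end{proof}

\begin{Prop}\label{chart}
Every test map $g:Y\to X$ with $\dim Y\ge2c+3$ has a toric chart.
\end{Prop}
\begin{proof}
We use the following fact twice. Consider a birational map from a smooth variety to a smooth affine variety, which is a local isomorphism outside a subset of codimension at least two of the source. Then it is an open embedding. Indeed, it extends to a morphism, its Jacobian has no zero, and Zariski's main theorem applies.

We argue by induction on $c$. Suppose first that $g(Y)$ meets a facet $F$ with $\delta=\delta(F)\ge1$. By (\ref{delta}), a component $Y'$ of $g^{-1}(F)$ satisfies
$$\dim Y'\ge2c(F)+\delta+2.$$
So $Y'\to F$ has a toric chart $V\subset B\times\ait^\nu$ over some $F_0\subset F$, and Lemma \ref{linearize} applies. We obtain a principal $S$-bundle over $X_1=\pi^{-1}(F_0)$ with an open embedding in $B\times\ait^{\nu+\delta+1}$.

The divisorial components of $X\setminus X_1$ miss $g(Y')$. So they have degree zero and miss $g(Y)$. Let $X_0$ be the complement of their union. Since $X_0\setminus X_1$ has codimension at least two, the bundle extends equivariantly to $X_0$, and so does the open embedding. Degrees can be computed on $Y'$, so the functions on $B\times\ait^\nu$ keep their degrees. The new coordinates vanish on $F_0$, which meets $g(Y)$, so they have positive degree. This is a toric chart.

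Suppose now that every facet meeting $g(Y)$ is a divisor, as is always the case when $c=0$. We may assume that $T$ acts faithfully. Let $\Gamma\subset g(Y)$ be a curve as in Lemma \ref{meet}. An invariant prime $k$-divisor of positive degree meets $\Gamma\setminus Tx$. Hence it contains some $F(\lambda)$ that meets $g(Y)$, and it is a facet by Lemma \ref{facet}. So there are only finitely many such divisors $D_1,\dots,D_\nu$. We have $D_i=F(\lambda_i)$, where $\lambda_i$ acts with weight one on the normal bundle.

Choose an invariant affine $k$-open subset $B\subset X$ disjoint from the $D_i$. Let $X_0$ be obtained from $X$ by removing the divisorial components of $X\setminus B$ of degree zero. Let $V\to X_0$, $v\mapsto\bar v$, be the principal $(\cit^*)^\nu$-bundle associated with the $\0(D_i)$. Their canonical sections give $T$-invariant functions $z_i$ on $V$. The map
$$\Phi(v)=\Big(\prod_i\lambda_i(z_i(v))^{-1}\cdot\bar v,\ z_1(v),\dots,z_\nu(v)\Big)$$
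is an isomorphism from $V|_B$ onto $B\times(\cit^*)^\nu$. It is equivariant if $(t,s)\in G$ acts on $B$ through $t\prod\lambda_i(s_i)^{-1}$.

Consider the product of $\lambda_i$ with the $i$-th coordinate subgroup of $S$, and let $K_i$ be the field of invariant rational functions of this one-parameter subgroup. Both in $V$ and in $B\times\ait^\nu$, it fixes the divisor $\{z_i=0\}$ pointwise and has normal weight one. So on both sides the local ring of this divisor is $K_i[z_i]_{(z_i)}$. Thus $\Phi$ is a local isomorphism in codimension one, hence an open embedding $V\subset B\times\ait^\nu$.

The $z_i$ have positive degree. A $T$-semi-invariant function $h$ on $B$ of weight $u$ has order $\langle u,\lambda_i\rangle$ along $D_i$, and the other components of ${\rm div}\,h$ have degree zero. So $\sum\langle u,\lambda_i\rangle\deg D_i=0$, which says that $\Phi^*h=h\prod z_i^{-\langle u,\lambda_i\rangle}$ has degree zero.
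\end{proof}

\section{Varieties of minimal rational tangents under a torus action}

From now on $T$ acts faithfully, and we return to the notation of Section 2.

\begin{Thm}\label{main}
Let $X$ be a smooth complete variety with a faithful torus action of complexity $c$, and let $\K$ be a minimal component of degree $p+2$. Assume that $p>2c$. Then for general $x\in X$, the variety $\C_x$ is an irreducible linear subspace of $\pit(T_xX)$. The subvariety $\locus(\K_x)$ is isomorphic to $\pit^{p+1}$, has trivial normal bundle, and is preserved by a subtorus of dimension at least $p+1-c$.
\end{Thm}

We first reduce the theorem to the linearity of $M$. For projective $X$, the first step of the next proof is due to Araujo (Lemma 3.3 in \cite{Ar}), and the second is related to Proposition 2.2 in \cite{Hw}. The proposition also covers the toric case $p=c=0$.

\begin{Prop}\label{linear}
If $M$ is linear and $p\ge c$, then the conclusions of Theorem \ref{main} hold.
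\end{Prop}
\begin{proof}
Here $P$ is the blow-up of $\pit^{p+1}$ at a point $o$, and $f$ descends to a finite morphism $g:\pit^{p+1}\to X$. Let $\ell$ be a line through $o$ along which $dg$ is generically injective. By (\ref{KS}), the map $T_{\pit^{p+1}}|_\ell(-o)\to g^*T_X|_\ell(-o)$ is bijective on global sections. Its source is globally generated, so its image is the sum of the summands of nonnegative degree. Thus $g$ is an immersion along $\ell$. Its normal bundle is trivial on $\ell$, because $g|_\ell$ is free. In particular $dg_o$ is injective, so the argument applies to every line through $o$. A bundle that is trivial on all lines through a point is trivial (\cite{OSS}, I.3.2.1). Hence $g$ is an immersion with trivial normal bundle.

By Lemma \ref{meet}, the image of $g$ meets a facet $F(\lambda)$. The vector field $\xi$ generating $\lambda$ gives a section of the trivial normal bundle with a zero. So this section vanishes, and $\xi$ lifts to $\pit^{p+1}$.

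Since $\U$ is irreducible, ${\rm Aut}(\cit/k(x))$ permutes the components of $\mu^{-1}(x)$ transitively. So any other component gives an immersion $g':(\pit^{p+1},o')\to(X,x)$ with trivial normal bundle, to which the same $\xi$ lifts. The fiber product of $g$ and $g'$ contains the trajectory through $(o,o')$, hence a complete curve through this point. On this curve the ample bundle $T_{\pit^{p+1}}$ maps by zero to the normal bundle of $g'$. So $dg_o$ and $dg'_{o'}$ have the same image, and $\C_x$ is a single linear subspace.

These linear subspaces define a saturated subsheaf $\mathcal D\subset T_X$. Since $H^1(\pit^{p+1},g^*T_X)=0$, deforming $g$ gives a local biholomorphism $\Delta\times\pit^{p+1}\to X$, where $\Delta$ is a ball in $\cit^{n-p-1}$. General lines in the fibers over $\Delta$ map to members of $\K$. So the pull-back of $\mathcal D$ agrees with the relative tangent bundle generically, hence everywhere. Thus $\mathcal D$ is a regular foliation near the image of $g$, and $g$ is an unramified covering of the leaf through $x$. Every automorphism of $\pit^{p+1}$ has a fixed point, so $g$ is an embedding. The same holds for $g'$, so this leaf is $\locus(\K_x)$.

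Finally, the Lie algebra of its stabilizer is the kernel of the map from ${\rm Lie}\,T=\cit^{n-c}$ to the space $\cit^{n-p-1}$ of sections of the normal bundle. It has dimension at least $p+1-c$.
\end{proof}

Let $F=F(\lambda)$ be a facet, with $\lambda$ injective, and let $Y$ be a component of $f^{-1}(F)$. Then $\dim Y=p-\delta(F)$. Since $Y\cap\Sigma=\emptyset$, the bundles $T_{P/M}$, $H$ and $q^*L$ are isomorphic on $Y$. Differentiating $f$ along the fibers of $q$, and projecting $T_X|_F=T_F\oplus\bigoplus N_i$ to $N_i$, we get maps
$$w_i:H|_Y\to f^*N_i|_Y\qquad(i>0).$$

\begin{Lem}\label{pure}
Assume that $d=\dim Y\ge2$, and that $w_i=0$ for all $i$ except possibly one value $i_0$. Then $(Y,q^*L)\simeq(\pit^d,\0(1))$. Moreover, there is a point $y\in Y$ such that $f(P_{q(y)})$ is the closure of $\lambda(\cit^*)x$.
\end{Lem}
\begin{proof}
Let $\xi$ be the vector field generating $\lambda$. For $y\in Y$ and $m=q(y)$, choose a coordinate $s$ on $P_m$ with $s=0$ on $\Sigma$ and $s=\infty$ at $y$, and put $u=1/s$. Since $\xi$ vanishes on $F$, the product $s\xi$ is a section of $f^*T_X(-\Sigma)$ on $P_m$. By (\ref{KS}) it equals $df(\theta)$ for a unique section $\theta$ of $T_P(-\log\Sigma)|_{P_m}$.

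The linear part of $\xi$ along $F$ is zero on $T_F$ and is multiplication by $i$ on $N_i$. So $df(\theta(y))=i_0w_{i_0}(\partial_u)$. It follows that $df$ maps $\theta(y)-i_0\partial_u$ into $T_F$. By transversality,
$$\theta(y)-i_0\partial_u\in T_yY.$$
The coordinate $s$ is determined by its differential at $\Sigma$, which is an element of $L_m$. Rescaling $s$ rescales the displayed vector by the same factor. We have thus defined a homomorphism $v:q^*L|_Y\to T_Y$.

Suppose that $v$ vanishes at $y$. The vector $dq(\theta)\in T_mM$ is constant along $P_m$, so it is zero. Then $\xi$ is tangent to $f(P_m)$, which is therefore the closure of $\lambda(\cit^*)x$. Since $Y\to M$ is finite, this happens for only finitely many $y$. So $v\ne0$, and Wahl's theorem gives the first assertion. The second follows because every section of $T_{\pit^d}(-1)$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
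By Proposition \ref{linear} it suffices to show that $M$ is linear. Suppose that it is not.

{\em Step 1. Lemma \ref{pure} applies to every component $Y$ of $f^{-1}(F)$, for every facet $F$.}

Put $\delta=\delta(F)$, so that $\dim Y=p-\delta\ge c+1$. A line subbundle of $T_X$ on an open set extends to an invertible subsheaf of $T_X$ on $X$. Hence (\ref{pull}) and Lemma \ref{basic} iii) give:
\begin{quote}
$(*)$ On a $k$-open neighborhood of $f(Y)$, no line subbundle of $T_X$ defined over $k$ has positive degree on $Y$.
\end{quote}
If $\delta=0$, the relative tangent bundle of $\pi$ is $\0(F)|_{X^+}$, contradicting $(*)$. So $c\ge\delta\ge1$ and $\dim Y\ge2$. If $N$ has a single weight, we are done. Assume that it has at least two.

Suppose that $\delta=1$. Then $N=N_i\oplus N_j$ is a sum of line bundles, with $i<j$. Changes of fiber coordinates on $X^+$ have the form $z_i'=\alpha z_i$, $z_j'=\beta z_j+\epsilon z_i^{j/i}$, where $\alpha,\beta,\epsilon$ are local functions on $F$ and $\epsilon=0$ unless $i$ divides $j$. So $\partial/\partial z_j$ spans a subbundle $\pi^*N_j\subset T_{X^+}$. By $(*)$ its degree on $Y$ is at most zero, and therefore $w_j=0$.

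Suppose that $\delta\ge2$. By (\ref{delta}),
$$\dim Y\ge2c(F)+\delta+1\ge2c(F)+3,\qquad \rk N_i\le\delta\le\dim Y-c(F)-1.$$
By Lemma \ref{restrict} and Proposition \ref{chart}, there is a toric chart along $Y\to F$. By Lemma \ref{linearize}, over a neighborhood of $f(Y)$ in $F$, the variety $X^+$ is the total space of a sum of line bundles $A_0\oplus\dots\oplus A_\delta$. The closure $D$ of $A_1\oplus\dots\oplus A_\delta$ is a $k$-divisor meeting $f(P)$, so $\deg D>0$. On this total space, $\0(D)\simeq\pi^*A_0$ is a subbundle of $T_X$. This contradicts $(*)$ and completes Step 1.

{\em Step 2. There are two transversal projective spaces over $M$.}

By Lemma \ref{meet}, $f(P)$ meets a facet $F=F(\lambda)$. Take $Y\simeq\pit^d$ and $y\in Y$ as in Lemma \ref{pure}, and put $m=q(y)$. Then $\lambda$ acts faithfully on $P_m$. One fixed point is $y$. The other one, $y'$, maps to $F(\lambda^{-1})$. By Lemma \ref{facet} there is a facet $F'\supset F(\lambda^{-1})$. Let $Y'$ be the component of $f^{-1}(F')$ through $y'$. By Step 1, $(Y',q^*L)\simeq(\pit^{d'},\0(1))$. We claim that
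\begin{equation}\label{span}
dq(T_yY)+dq(T_{y'}Y')=T_mM.
\end{equation}

By (\ref{KS}), every vector in $T_mM$ comes from a section $\eta$ of $f^*T_X(-\Sigma)|_{P_m}$. The vector lies in the first summand if $\eta(y)\in T_F$, and in the second if $\eta(y')\in T_{F'}$. Write $f^*T_X|_{P_m}$ as a sum of $\lambda$-equivariant line bundles. We may assume that $\eta$ is a section of one of them. This line bundle has weight $a\ge0$ at $y$, weight $-a'\le0$ at $y'$, and degree $a+a'$. If $a=0$, then $\eta(y)\in T_F$. If $a'=0$, then $\eta(y')\in T_{F(\lambda^{-1})}\subset T_{F'}$. Otherwise its twist by $-\Sigma$ has positive degree, so $\eta$ is the sum of a section of this twist vanishing at $y$ and one vanishing at $y'$. This proves (\ref{span}).

{\em Step 3. Conclusion.}

At $(y,y')$, the fiber product $Y\times_MY'$ has dimension at least
$$d+d'-p\ge p-2c>0.$$
Let $\Gamma$ be the normalization of a complete irreducible curve in it through $(y,y')$. The map $\Gamma\to M$ is finite. The Atiyah extensions of $Y$ and $Y'$ give a homomorphism
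$$L^{\oplus(d+1)}|_\Gamma\oplus L^{\oplus(d'+1)}|_\Gamma\longrightarrow\At(L)|_\Gamma,$$
which is generically surjective by (\ref{span}). Taking degrees, we get $-K_M\cdot\Gamma\ge(p+1)L\cdot\Gamma$. So $K_M+pL$ is not nef, and $M$ is linear by Fujita's theorem. This contradiction proves the theorem.
\end{proof}

The next example shows that the bound is sharp. It uses general arrangement varieties in the sense of \cite{HHW}.

\begin{Exam}\label{quadrics}
Let $c,e\ge1$ and $r=c+e+1$. Choose an $e\times r$ matrix $(b_{ij})$ whose maximal minors are all nonzero, and define $X'\subset\pit^{2r-1}$ by
$$\sum_{j=1}^rb_{ij}u_jv_j=0\qquad(1\le i\le e).$$
The cone over $X'$ is the preimage of the kernel of $(b_{ij})$ under the flat map $(u,v)\mapsto(u_jv_j)_j$. This kernel lies in no coordinate hyperplane, so $X'$ is an integral complete intersection of dimension $r+c$. The action $(u_j,v_j)\mapsto(t_ju_j,t_j^{-1}v_j)$ of $(\cit^*)^r$ has finite kernel, hence complexity $c$. By the Jacobian criterion, $X'$ is smooth wherever at least $e$ of the pairs $(u_j,v_j)$ are nonzero.

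Let $x=(u^0,v^0)$ be general, and let $(u,v)$ be a point on a line of $X'$ through $x$. Then we also have $\sum_jb_{ij}(u_j^0v_j+v_j^0u_j)=0$. If at most $e$ pairs $(u_j,v_j)$ were nonzero, the condition on minors would give $u_jv_j=u_j^0v_j+v_j^0u_j=0$ for all $j$. This would force $(u,v)=0$. So all lines through $x$ lie in the smooth locus, and they are free.

These lines have anticanonical degree $2r-2e=2c+2$. Hence the scheme of lines through $x$ is smooth of dimension $2c$. It is defined by $e$ quadrics in $\pit(T_xX')=\pit^{2c+e}$. Let $X\to X'$ be an equivariant projective resolution that is an isomorphism over the smooth locus. The lines give a minimal component on $X$, whose VMRT is a smooth complete intersection of $e$ quadrics, of dimension $2c$.

If we set $u_1=v_1$ and $t_1=1$, the same argument gives a manifold of complexity $c$ whose VMRT is a smooth complete intersection of $e$ quadrics, of dimension $2c-1$.
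\end{Exam}

\begin{Cor}\label{range}
A smooth complete variety with a torus action of complexity $c$, whose VMRT has a nonlinear component of dimension $p$, exists if and only if $1\le p\le2c$.
\end{Cor}
\begin{proof}
Necessity follows from Theorem \ref{main}. For sufficiency, take Example \ref{quadrics} in complexity $\lceil p/2\rceil$, and multiply it by a projective space of dimension $c-\lceil p/2\rceil$ with trivial action.
\end{proof}

\begin{Rque}
In the toric case, linearity holds for every family of standard curves, minimal or not (Theorem 4 in \cite{FH}). In positive complexity, minimality is needed. An equivariant resolution of the cone with vertex $\pit^j$ over a smooth quadric fourfold has complexity one. Its general lines are standard, and their tangents at a general point form a quadric cone of dimension $j+3$.
\end{Rque}

\section{Description in complexity one}

For $e\ge1$ and distinct numbers $\alpha_0,\dots,\alpha_{p+e}$, put
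$$M_{p,e}(\alpha)=\{[y]\in\pit^{p+e}\mid (y_j^2)_j=(h(\alpha_j))_j\text{ for some polynomial $h$ of degree}\le p\}.$$
This is a smooth $p$-dimensional complete intersection of $e$ diagonal quadrics.

\begin{Thm}\label{one}
Let $X$ be a smooth complete variety with a torus action of complexity one, and let $\K$ be a minimal component of degree $p+2\ge3$. Then either the conclusions of Theorem \ref{main} hold, or $p\in\{1,2\}$ and, for general $x$, the variety $\mu^{-1}(x)$ is isomorphic to some $M_{p,e}(\alpha)$ and is mapped onto $\C_x$ by a linear projection. Both values of $p$ occur with every $e\ge1$.
\end{Thm}
\begin{proof}
By Proposition \ref{linear} and the proof of Theorem \ref{main}, we may assume that $M$ is not linear and that $p\le2$. By Lemma \ref{meet}, $f(P)$ meets a facet $F$. As in Step 1 above, $F$ is not a divisor. So $c(F)=0$, and $X$ is rational.

We use Theorem 1.3 of Hausen and S\"u{\ss} \cite{HS}, over $k$. The Cox ring of $X$ has generators $z_{ij}$ with $0\le i\le r$, where we may take $r\ge1$, and possibly further generators that occur in no relation. There are $r-1$ relations. They are linear in the monomials $g_i=\prod_jz_{ij}^{l_{ij}}$, and they say that the $g_i$ are pairwise independent vectors in a two-dimensional space. The universal torsor $V\to X$ is a smooth open subset of this complete intersection. Put $a_{ij}=\deg z_{ij}\ge0$, and let $d$ be the common degree of the $g_i$.

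The Cox ring has no nonzero homogeneous derivation that lowers $\deg$. Indeed, such a derivation maps a line bundle of positive degree to the descent of $T_V$ to $X$, which is an extension of $T_X$ by a trivial bundle. The induced map to $T_X$ is then nonzero, against Lemma \ref{basic} iii). In particular the further generators have degree zero, and so $d>0$.

Call $g_i$ {\em special} if it contains at least two variables of positive degree, counted with multiplicity. At least three monomials are special. Otherwise we may assume that $g_2,\dots,g_r$ are not special. After inverting the variables of degree zero, the relations then eliminate one variable from each of these. The partial derivative in a variable of $g_0$ of positive degree, multiplied by a suitable monomial of degree zero, is a derivation of the excluded kind. It follows that $d\ge2$. By adjunction,
\begin{equation}\label{adj}
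p+2=\sum a_{ij}-(r-1)d=2d-\sum(l_{ij}-1)a_{ij}.
\end{equation}

Fix $\hat x\in V$ over $x$. All its coordinates are nonzero. Let $Q$ be the scheme of tuples $z(t)$ of polynomials satisfying the relations, with $z(0)=\hat x$ and $\deg z_{ij}(t)\le a_{ij}$, the further generators being constant. It is a weighted cone, defined by $(r-1)d$ equations in an affine space of dimension $\sum a_{ij}$. Its vertex is the constant tuple. Let $z(\infty)$ be given by the coefficients of $t^{a_{ij}}$. The tuples with $z(t)\in V$ for all $t\in\pit^1$ are exactly the pointed maps $(\pit^1,0)\to(X,x)$ in the class of $\K$.

The additive group acts on $Q$ by $z_{ij}(t)\mapsto(1+\beta t)^{a_{ij}}z_{ij}(t/(1+\beta t))$. This adds $\beta a_{ij}z_{ij}(0)$ to $z'_{ij}(0)$, so one linear condition on $z'(0)$ defines a slice $Q'$ for the action. By (\ref{adj}), $\pit(Q')$ is defined by $(r-1)d$ equations in a weighted projective space of dimension $(r-1)d+p$. Since $p\ge1$, it is connected. It contains $\mu^{-1}(x)$ as a complete open subset, so
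\begin{equation}\label{all}
\pit(Q')=\mu^{-1}(x).
\end{equation}
Consequently $z(\infty)\in V$ for every $z\in Q$ outside the orbit of the vertex.

Choose three special monomials. In each of them select a repeated variable of positive degree if there is one, and two variables of positive degree otherwise. Say the first case occurs $\kappa$ times. Require the $6-\kappa$ selected variables to vanish at $\infty$. We may take the trinomial relation among the three monomials as one of the defining relations. Its coefficients of $t^d$ and $t^{d-1}$ now vanish identically. So we get a subcone of $Q$ of dimension at least
$$(p+2)-(6-\kappa)+2=p+\kappa-2.$$
This subcone meets the orbit of the vertex only in the vertex. For each of its points, the differential of the trinomial vanishes at $z(\infty)$, so $z(\infty)\notin V$. Therefore $p+\kappa\le2$.

Thus at most $2-p$ monomials contain a repeated variable of positive degree. Each contributes at most $d-1$ to the last sum in (\ref{adj}), so $2d-p-2\le(2-p)(d-1)$. This forces $d=2$. Up to factors of degree zero, every special monomial is then a product $u_iv_i$ of variables of degree one. By (\ref{adj}) we have $u_i=v_i$ for exactly $2-p$ indices. Every other monomial contains a single variable of positive degree, which the relations determine.

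The relations say that $g_i(t)/g_i(0)=\varphi(t)+\alpha_i\psi(t)$, where the $\alpha_i$ are distinct constants and $\varphi,\psi$ have degree at most $2$, with $\varphi(0)=1$ and $\psi(0)=0$. Take the slice $\varphi'(0)=0$, and write $\varphi=1+\varphi_2t^2$ and $\psi=2y_\infty t+\psi_2t^2$. For special $g_i$ we can then write
$$u_i(t)/u_i(0)=1+(\alpha_iy_\infty+y_i)t,\qquad v_i(t)/v_i(0)=1+(\alpha_iy_\infty-y_i)t.$$
The remaining equations are
$$y_i^2=h(\alpha_i),\qquad\text{where } h(\alpha)=y_\infty^2\alpha^2-\psi_2\alpha-\varphi_2.$$
If $p=1$, there is the additional condition $y_i=0$ for one index $i$, and we divide $h$ by $\alpha-\alpha_i$. After a M\"obius transformation in $\alpha$ and a rescaling of the $y$'s, this identifies (\ref{all}) with some $M_{p,e}(\alpha)$. The derivative $z'(0)$ is linear in the $y$'s, so the map to $\C_x$ is a linear projection.

The last assertion follows from Example \ref{quadrics} with $c=1$.
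\end{proof}

\section{A question}

Example \ref{quadrics} shows that the nonlinear VMRTs of the maximal dimension $2c$ have unbounded degree. Already for $c=1$ they include K3 surfaces and surfaces of general type. Theorem \ref{one} answers the following question affirmatively for $c=1$. We do not know the answer for $c\ge2$.

\begin{Ques}
Suppose that $p=2c$ and that $\C_x$ is not linear. Is $\mu^{-1}(x)$ a complete intersection of quadrics, mapped onto $\C_x$ by a linear projection?
\end{Ques}

\end{document}
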